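# One-radius averages control Toeplitz operators with arbitrary integrable symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, He and Zhang proved on the disc, and Ma and Zhang on strongly pseudoconvex domains, that a Toeplitz operator with bounded symbol is compact exactly when the averages of the symbol over Bergman balls of one radius vanish at the boundary. On the unit ball we remove boundedness from the sufficiency statement and make it quantitative. For every integrable complex symbol or measure, the averages of one radius bound the norm, the essential norm and all Schatten norms linearly. We determine the exact range of weights for which this holds. We also prove the linear essential norm estimate on strongly pseudoconvex domains, with a constant depending only on the dimension and the radius.

## 1. Introduction

Let $\mathbb B$ be the unit ball of $\mathbb C^n$, $n\ge1$, and let $v$ be Lebesgue measure with $v(\mathbb B)=1$. Put
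$$\rho(z)=1-|z|^2,\qquad dv_t=\rho^t\,dv,\qquad d\tau=\rho^{-n-1}dv .$$
Let $\sigma_a$ be the involutive automorphism exchanging $0$ and $a$. Write $\beta(a,z)=\operatorname{artanh}|\sigma_a z|$ and $D(a,r)=\{z:\beta(a,z)<r\}$. Both $\beta$ and $\tau$ are automorphism invariant.

A *measure* means a complex Radon measure, with finite variation on compact sets. A function $\varphi$ is identified with $\varphi\,dv$. For $\alpha>-1$, let $A^p_\alpha$ be the space of holomorphic functions in $L^p(v_\alpha)$. If $\int\rho^\alpha d|\mu|<\infty$, the Toeplitz operator $T_\mu$ is defined by
$$\langle T_\mu f,g\rangle=\int f\bar g\,\rho^\alpha\,d\mu\qquad(f,g\in H^\infty).$$
By duality, it is bounded on $A^p_\alpha$, $1<p<\infty$, when this form is bounded on $A^p_\alpha\times A^{p'}_\alpha$.

Fix a radius $r>0$ and an exponent $\gamma\in\mathbb R$, and define
$$\hat\mu(z)=\frac1{v_\gamma(D(z,r))}\int_{D(z,r)}\rho^\gamma\,d\mu,\qquad 
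\mu^\#(a)=\frac1{\tau(D(a,1))}\int_{D(a,1)}|\hat\mu|\,d\tau .$$
For $\gamma=0$, $\hat\mu$ is the ordinary average. Clearly
$$\|\mu^\#\|_{L^q(\tau)}\le\|\hat\mu\|_{L^q(\tau)}\quad(1\le q\le\infty),\qquad 
\limsup_{|a|\to1}\mu^\#(a)\le\limsup_{|a|\to1}|\hat\mu(a)| .$$

### Previous results

*Positive symbols.* For $\mu\ge0$, the operator $T_\mu$ is bounded on $A^2_\alpha$ exactly when $\hat\mu$ is bounded, and compact exactly when $\hat\mu\to0$ at the boundary. Moreover,
$$\|T_\mu\|_{S_q}\asymp\|\hat\mu\|_{L^q(\tau)}\qquad(0<q<\infty).\tag{1.1}$$
See Luecking [Lu] and Zhu [Z2, Z3].

*Bounded symbols.* Axler and Zheng [AZ] characterized compactness on the disc by the Berezin transform. Zhu conjectured that averages of one radius can be used instead. Cao, He and Zhang [CHZ, Theorem 1.1] proved this on the unweighted disc, and also proved a criterion by Carleson box averages. Ma and Zhang [MZ] extended the one-radius criterion to $C^2$ strongly pseudoconvex domains, and also treated the weighted ball and product averages on the polydisc. These criteria are qualitative. Their proofs take weak-$*$ limits of the rescaled symbol, which uses its boundedness.

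*Unbounded complex symbols.* The Berezin criterion extends to $\mathrm{BMO}^1$ symbols [Zo], but Looi [Lo] showed that it fails for integrable symbols. The sufficient conditions in [TV, HLTV] allow unbounded symbols, but require control of integrals over a continuum of boxes at each location. Volchkov [V] proved uniqueness theorems, under growth conditions, for functions whose one-radius integrals vanish identically.

### New results

For $N>0$ and $u\ge0$ put
$$B_Nu(a)=\int\frac{\rho(a)^N\,u(z)}{|1-\langle z,a\rangle|^{n+1+\alpha+N}}\,dv_\alpha(z).$$

**Theorem 1.** *Let $\alpha>-1$, $\gamma\ge\alpha-n/2$, $r>0$, $N>0$ and $1<p<\infty$. Let $\mu$ be any measure with $\int\rho^\alpha d|\mu|<\infty$, and put $\mathcal B=B_N|\hat\mu|$. Then for $f,g\in H^\infty$,*
$$|\langle T_\mu f,g\rangle|\le C\Big(\int|f|^p\mathcal B\,dv_\alpha\Big)^{1/p}\Big(\int|g|^{p'}\mathcal B\,dv_\alpha\Big)^{1/p'}.\tag{1.2}$$
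*Consequently:*

*(a) $\|T_\mu\|_{A^p_\alpha\to A^p_\alpha}\le C\sup\mu^\#\le C\sup|\hat\mu|$.*

*(b) The essential norm on $A^p_\alpha$ satisfies*
$$\|T_\mu\|_e\le C\limsup_{|a|\to1}\mu^\#(a)\le C\limsup_{|a|\to1}|\hat\mu(a)| .$$

*(c) On $A^2_\alpha$, $\|T_\mu\|_{S_q}\le C\|\mu^\#\|_{L^q(\tau)}$ for $0<q<\infty$. In particular, $\|T_\mu\|_{S_q}\le C\|\hat\mu\|_{L^q(\tau)}$ for $q\ge1$.*

*The constants depend only on $n,\alpha,\gamma,r,N,p,q$.*

The natural choice $\gamma=\alpha$ is always allowed. So the sufficiency half of the Luecking–Zhu theory holds without positivity. For example, if $\varphi\in L^1(\mathbb D)$ and its averages of one radius tend to zero, then $T_\varphi$ is compact on $A^p$ for all $1<p<\infty$. The linear estimates strengthen the criteria of [CHZ, MZ] even for bounded symbols on the disc, since they do not involve $\|\varphi\|_\infty$.

Under a mild size condition we obtain an equivalence, which contains [CHZ, Theorem 1.1].

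**Corollary 2.** *Let $\gamma\ge\alpha-n/2$ and suppose $|\mu|(D(a,1))\le C\rho(a)^{n+1}$ for all $a$. Then $T_\mu$ is compact on $A^2_\alpha$ if and only if $\mu^\#\to0$ at the boundary. If $\sup_a\int_{D(a,1)}|\varphi|^qd\tau<\infty$ for some $q>1$, then $T_\varphi$ is compact if and only if $\hat\varphi\to0$ at the boundary.*

Next let $\Omega\subset\mathbb C^n$ be a bounded strongly pseudoconvex domain with $C^2$ boundary and Bergman kernel $K_\Omega$. Let $d$ be the distance of the metric $\frac1{n+1}\partial\bar\partial\log K_\Omega(z,z)$, and let $D_\Omega(z,r)$ denote its balls. On $\mathbb B$ we have $d=\beta$.

**Theorem 3.** *Suppose $|\mu|$ is a Carleson measure, that is, $A^2(\Omega)$ embeds boundedly in $L^2(|\mu|)$. This includes all bounded symbols. Then on $A^2(\Omega)$,*
$$\|T_\mu\|_e\le C(n,r)\,\limsup_{z\to\partial\Omega}\frac{|\mu(D_\Omega(z,r))|}{v(D_\Omega(z,r))}.$$
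*The constant depends neither on $\Omega$ nor on $\mu$.*

The sufficiency of the one-radius condition in the main theorem of [MZ] is the case where the symbol is bounded and the right side is zero.

Finally, the weight condition is sharp, and the box criterion of [CHZ] has no such extension.

**Proposition 4.** *(i) If $\gamma<\alpha-n/2$, then for every $r>0$ there is a smooth $\varphi\in L^1(v_\alpha)$ with $\hat\varphi\equiv0$ and $T_\varphi\ne0$. If also $\gamma>-1-n/2$, this $T_\varphi$ is unbounded on $A^2_\alpha$.*

*(ii) There is a smooth $\varphi\in\bigcap_{q<\infty}L^q(\mathbb D)$ whose Carleson box averages tend to zero uniformly in the angle, while $T_\varphi$ is unbounded on $A^2(\mathbb D)$.*

Thus ordinary averages control all integrable symbols on $A^2_\alpha$ exactly when $\alpha\le n/2$.

### Method

We replace the uniqueness theorems of [CHZ, MZ] by a stability inequality, Proposition 8. To prove it, we write test functions as superpositions of indicators of radius-$r$ balls, with a density that vanishes to high order at a prescribed boundary point.

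Several ingredients have precedents. The link between the Pompeiu problem and Neumann eigenfunctions goes back to Williams [W], and radial Neumann expansions are used in [MZ]. Subtracting a Taylor polynomial from a fundamental solution is a device from unique continuation [S]. The recursion (2.4) is familiar from scattering theory [GZ].

We use three standard facts [R, Z1]. First, for $z,b\in\overline{\mathbb B}$,
$$1-\langle\sigma_az,\sigma_ab\rangle=\frac{\rho(a)(1-\langle z,b\rangle)}{(1-\langle z,a\rangle)(1-\langle a,b\rangle)}.\tag{1.3}$$
Second, if $\beta(z,w)\le R$ and $b\in\overline{\mathbb B}$, then with constants depending only on $R$,
$$\rho(z)\asymp\rho(w),\qquad|1-\langle z,b\rangle|\asymp|1-\langle w,b\rangle|.\tag{1.4}$$
In particular $v_t(D(z,R))\asymp\rho(z)^{n+1+t}$. Third, for $t>-1$ and $c>0$,
$$\int|1-\langle z,a\rangle|^{-(n+1+t+c)}dv_t(z)\asymp\rho(a)^{-c}.\tag{1.5}$$

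## 2. Fundamental solutions that vanish at a boundary point

Let $\Delta=4\rho\sum(\delta_{ij}-z_i\bar z_j)\partial_i\bar\partial_j$ be the Laplace–Beltrami operator of $\beta$. It commutes with automorphisms and is symmetric with respect to $\tau$. We identify functions with distributions by means of $\tau$, and $\delta_0$ denotes evaluation at $0$.

Let $S=\partial\mathbb B$, with normalized measure $d\zeta$, and put $P(z,\zeta)=\rho(z)/|1-\langle z,\zeta\rangle|^2$. Then $\Delta_zP^s=4s(s-n)P^s$ for $s\in\mathbb C$ [R, Chapter 4].

Write $|z|=\tanh t$ and $A(t)=\sinh^{2n-1}t\,\cosh t$. Then $d\tau=2nA\,dt\,d\zeta$, and radial solutions of $(\Delta+E)u=0$ satisfy $(Au')'+EAu=0$. For $E>0$ put $I_u=|u'|^2+E|u|^2$. Differentiation gives
$$I_u'=-2\frac{A'}A|u'|^2\le0,\qquad(A^2I_u)'=2EAA'|u|^2\ge0.\tag{2.1}$$
In particular, a smooth radial solution is determined by its value at $0$.

Fix $\lambda_0>0$. For $\lambda\ge\lambda_0$ put
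$$s=\frac{n+i\lambda}2,\qquad E=n^2+\lambda^2,\qquad\Lambda=\sqrt E .$$
**Constants in this section are independent of $\lambda\ge\lambda_0$.** Note that $\Lambda\ge1$ and $\Lambda\asymp\lambda$.

The smooth radial solution with value $1$ at $0$ is $U(z)=\int_SP(z,\zeta)^sd\zeta$. By uniqueness it is real. A second radial solution, for $z\ne0$, is
$$\Phi=\rho^sF_\lambda(\rho),\qquad F_\lambda(x)=\sum_{k\ge0}a_kx^k,$$
where $a_0=1$ and $k(k+i\lambda)a_k=(s+k-1)^2a_{k-1}$. This follows from
$$\tfrac14\Delta f(\rho)=\rho^2(1-\rho)f''-\rho(n-1+\rho)f'.$$
The series converges for $|x|<1$. Since $|s+k-1|\le k\Lambda$, we have $|a_k|\le\Lambda^{2k}$.

**Lemma 5.** *We have $|U|\le C\rho^{n/2}$ and $|\Phi|\le C|z|^{1-2n}\rho^{n/2}$. Moreover, $(\Delta+E)\Phi=\kappa\delta_0$ with $|\kappa|\ge c\Lambda^{2-2n}$.*

*Proof.* For a radial solution $u$, the function $\tilde u=A^{1/2}u$ satisfies
$$\tilde u''+(\lambda^2-q)\tilde u=0,\qquad q(t)=\frac{(n-1)^2-1/4}{\sinh^2t}+\frac1{4\cosh^2t}.$$
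Thus $J_u=|\tilde u'|^2+\lambda^2|\tilde u|^2$ satisfies $|J_u'|\le|q|J_u/\lambda$. Since $q$ is integrable on $[1,\infty)$,
$$J_u(t)\asymp J_u(1)\asymp I_u(1)\qquad(t\ge1).\tag{2.2}$$
Also $A^{-1/2}\asymp\rho^{n/2}$ for $t\ge1$.

By (2.1), $I_U\le E$. So $|U|\le1$, and (2.2) gives the bound for $U$. Also $|U'|\le\Lambda$, so $U\ge1/2$ at $t=1/(2\Lambda)$. The monotonicity of $A^2I_U$ then gives $I_U(1)\ge c\Lambda^{4-4n}$.

Since $\rho=\cosh^{-2}t$, we have
$$\tilde\Phi=(\tanh t)^{n-1/2}(\cosh t)^{-i\lambda}F_\lambda(\rho).$$
Hence $|\tilde\Phi|\to1$ and $\tilde\Phi'+i\lambda\tilde\Phi\to0$ as $t\to\infty$, so $J_\Phi\to2\lambda^2$. By (2.2), $|\tilde\Phi|\le C$ for $t\ge1$, and $I_\Phi(1)\le CE$. By (2.1), $A|\Phi|\le C$ for $t\le1$. This proves the bound for $\Phi$.

The Wronskian
$$\mathcal W=A(U\Phi'-U'\Phi)=\tilde U\tilde\Phi'-\tilde U'\tilde\Phi$$
is constant. As $U'(0)=0$ and $A\Phi$ is bounded near $0$, it equals $\lim_{t\to0}A\Phi'$. Green's formula therefore gives $(\Delta+E)\Phi=2n\mathcal W\delta_0$. Since $\tilde U$ is real, letting $t\to\infty$ gives $|\mathcal W|^2=\lim J_U\ge c\Lambda^{4-4n}$. ∎

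**Lemma 6.** *For every integer $N\ge1$ there is a function $K_\lambda$ with $(\Delta+E)K_\lambda=\delta_0$ and*
$$|K_\lambda(z)|\le C\Lambda^{2N+2n-1}\,|z|^{1-2n}\rho(z)^{n/2}|1-z_1|^N .$$

*Proof.* We subtract from $\Phi$ a smooth eigenfunction that matches it to high order at $e_1=(1,0,\dots,0)$.

*Step 1: coordinates.* Write $w=(w_1,w')$, and introduce the Cayley map
$$\mathcal C(w)=\Big(\frac{1+w_1}{1-w_1},\frac{w'}{1-w_1}\Big)=(y+|\xi|^2+i\theta,\ \xi).$$
Put $x=(\xi,\theta)\in\mathbb C^{n-1}\times\mathbb R=\mathbb R^{2n-1}$. Then $y=P(w,e_1)$, the ball becomes $\{y>0\}$, and $w=0$ becomes $(x,y)=(0,1)$. The points $(x,0)$ give a smooth parametrization $\zeta(x)$ of $S\setminus\{e_1\}$. In these coordinates
$$\tfrac14\Delta=y^2\partial_y^2-(n-1)y\partial_y+y\mathcal L+y^2\partial_\theta^2,\tag{2.3}$$
where $\mathcal L=\frac12\sum(Z_j\bar Z_j+\bar Z_jZ_j)$ and $Z_j=\partial_{\xi_j}-i\bar\xi_j\partial_\theta$. For $n=1$, $\mathcal L=0$.

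For fixed $z\in\mathbb B$, the function
$$Q_z(x,y)=\frac{|1-\langle z,w\rangle|^2}{|1-w_1|^2}=\Big|1+\frac{1-z_1}2\big(y+|\xi|^2-i\theta-1\big)-\langle z',\xi\rangle\Big|^2$$
is a polynomial in the $2n$ real variables $(x,y)$. By (1.3),
$$\Phi(\sigma_zw)=\rho(z)^sy^sg_z(x,y),\qquad g_z=Q_z^{-s}F_\lambda\big(\rho(z)y/Q_z\big).$$
In particular $\Phi(z)=\rho(z)^sg_z(0,1)$.

*Step 2: analyticity.* Put $\epsilon=|1-z_1|^{1/2}$, so that $|z'|^2+\rho(z)\le2\epsilon^2$. Let $R=c_0/(\Lambda\epsilon)$ with $c_0=c_0(n)$ small. Call $z$ *near* if $R\ge4$.

Let $z$ be near, and let the $2n$ variables range over the complex polydisc of radius $R$ about $0$. There $|Q_z-1|\le C_n\epsilon R$. For small $c_0$ we therefore have
$$|Q_z-1|\le\frac1{2\Lambda},\qquad|\rho(z)y/Q_z|\le4\epsilon^2R^2\le\frac1{2\Lambda^2}.$$
Since $|s|\le\Lambda$ and $|a_k|\le\Lambda^{2k}$, the function $g_z$ is holomorphic and bounded by $2e$ on this polydisc. By Cauchy's estimates, on the polydisc of radius $2$ it differs from its Taylor polynomial of degree $<2N$ by at most $CR^{-2N}$.

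*Step 3: the correction.* For near $z$ and $|x|<1$, write $g_z=\sum_kg_{z,k}(x)y^k$. The function $y^sg_z$ is annihilated by $\Delta+E$ for small $y>0$. So (2.3) gives
$$k(k+i\lambda)g_{z,k}=-\mathcal Lg_{z,k-1}-\partial_\theta^2g_{z,k-2}\qquad(k\ge1,\ g_{z,-1}=0).\tag{2.4}$$
Hence $g_{z,k}=L_kg_{z,0}$, where $L_k$ is a differential operator in $x$ that does not depend on $z$. Its coefficients and their derivatives are locally bounded, uniformly in $\lambda$.

Fix $\eta\in C_c^\infty(\{|x|<1\})$ with $\int\eta p\,dx=p(0)$ for all polynomials $p$ of degree $<2N$. The functional
$$\mathcal Jg=\sum_{k<2N}\frac1{k!}\int\eta(x)\,\partial_y^kg(x,0)\,dx$$
satisfies $\mathcal Jp=p(0,1)$ for all polynomials $p(x,y)$ of degree $<2N$. By Step 2, for near $z$,
$$|g_z(0,1)-\mathcal Jg_z|\le CR^{-2N}\le C\Lambda^{2N}|1-z_1|^N.\tag{2.5}$$

Put $h=\sum_{k<2N}L_k^{t}\eta$, where $L_k^t$ is the transpose. For all $z\in\mathbb B$ define
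$$H(z)=\rho(z)^s\int h(x)Q_z(x,0)^{-s}dx=\int h(x)\,|1-\zeta_1(x)|^{2s}P(z,\zeta(x))^s\,dx .$$
Then $(\Delta+E)H=0$ on $\mathbb B$, and $H(z)=\rho(z)^s\mathcal Jg_z$ for near $z$.

*Step 4: a global bound.* Changing variables, $H(z)=\int_SP(z,\zeta)^sh_1(\zeta)\,d\zeta$ with $\|h_1\|_{C^1(S)}\le C\Lambda$. Write $z=|z|\zeta_0$ with $\zeta_0\in S$. Then $|\zeta-\zeta_0|^2\le4|1-\langle z,\zeta\rangle|$. Subtracting the constant $h_1(\zeta_0)$ from $h_1$ gives
$$|H(z)|\le C\Lambda|U(z)|+C\Lambda\rho(z)^{n/2}\int_S\frac{d\zeta}{|1-\langle z,\zeta\rangle|^{n-1/2}}\le C\Lambda\rho(z)^{n/2}.\tag{2.6}$$
The last integral is bounded by [R, Proposition 1.4.10].

Set $K_\lambda=(\Phi-H)/\kappa$. For near $z$, the claimed bound follows from (2.5) and the lower bound for $|\kappa|$. For all other $z$ we have $1\le C\Lambda^{2N}|1-z_1|^N$, and the bound follows from (2.6) and Lemma 5. ∎

## 3. The stability inequality

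Fix $r>0$ and an integer $N\ge1$. For $b\in\overline{\mathbb B}$ put
$$\omega_b(z)=\rho(z)^{n/2}|1-\langle z,b\rangle|^N .$$

**Lemma 7.** *Let $j=N+3n+2$, and let $\psi\in C_c^{2j}(D(0,r))$ be radial. For every $b\in\overline{\mathbb B}$ there is a function $G$ such that*
$$\int_{D(w,r)}G\,d\tau=\psi(w)\quad(w\in\mathbb B),\qquad|G(z)|\le C|z|^{1-2n}\omega_b(z),$$
*with $C$ independent of $b$.*

*Proof.* If $b=|b|\zeta$ with $\zeta\in S$, then $|1-\langle z,\zeta\rangle|\le2|1-\langle z,b\rangle|$. By rotation we may thus assume $b=e_1$.

Let $D=D(0,r)$. The radial functions in $L^2(D,\tau)$ have an orthonormal basis of Neumann eigenfunctions $u_k$, with $\Delta u_k=-E_ku_k$ and $0=E_0<E_1\le\cdots$. Weyl's law, elliptic regularity and Sobolev embedding give
$$\sum_{k\ge1}E_k^{-n-1}<\infty,\qquad\|u_k\|_\infty\le CE_k^n\quad(k\ge1).$$

We have $E_1>n^2$, as also observed in [MZ]. Otherwise $E_1=4s(n-s)$ with $s$ real, and $u_1$ would be a multiple of the positive function $\int_SP(\cdot,\zeta)^sd\zeta$. This contradicts $\int_Du_1d\tau=0$. So Lemma 6 applies to all $\lambda_k=(E_k-n^2)^{1/2}$, $k\ge1$, with $\lambda_0=\lambda_1$.

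Let $u_k(r)$ denote the value of $u_k$ on $\partial D$, and put $\vartheta_k=(u_k-u_k(r))\mathbf 1_D$. By the Neumann condition, $\vartheta_k\in C^{1,1}(\mathbb B)$, and
$$(\Delta+E_k)\vartheta_k=-E_ku_k(r)\mathbf 1_D.\tag{3.1}$$
By mollification, the equation $(\Delta+E_k)K_{\lambda_k}=\delta_0$ may be tested against $\vartheta_k\circ\sigma_w$. This gives
$$\vartheta_k(w)=-E_ku_k(r)\int_{D(w,r)}K_{\lambda_k}\,d\tau.\tag{3.2}$$

Expand $\psi=\sum_{k\ge0}c_ku_k$. Integration by parts gives $|c_k|\le CE_k^{-j}$ for $k\ge1$, so the series converges uniformly on $\overline D$. Its sum is zero on $\partial D$. Subtracting that boundary value yields $\psi=\sum_{k\ge1}c_k\vartheta_k$ on $\mathbb B$. Define
$$G=-\sum_{k\ge1}c_kE_ku_k(r)K_{\lambda_k}.$$
By Lemma 6, the $k$th term has modulus at most
$$CE_k^{-j+1+n+N+n}|z|^{1-2n}\omega_{e_1}(z)=CE_k^{-n-1}|z|^{1-2n}\omega_{e_1}(z).$$
This proves the bound. Since $|z|^{1-2n}$ is locally integrable, we may integrate termwise and apply (3.2). ∎

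**Proposition 8.** *There are $m$ and $C$, depending only on $n,r,N$, with the following property. If $b\in\overline{\mathbb B}$, $\nu$ is a measure with $\int\omega_b\,d|\nu|<\infty$, and $F\in C_c^\infty(D(0,1))$, then*
$$\Big|\int F\,d\nu\Big|\le C\|F\|_{C^{2m}}\int|\nu(D(z,r))|\,\omega_b(z)\,d\tau(z).\tag{3.3}$$

*Proof.* The elliptic operator $\Delta^m$ has a fundamental solution near $0$ that is smooth off $0$ and lies in $H^{2m-n-1}_{\rm loc}$. For large $m$ it is $C^{2j}$, with $j$ as in Lemma 7. Average it over the unitary group and multiply by a radial cutoff. This gives radial $\psi_1,\psi_2\in C_c^{2j}(D(0,r))$ with $\Delta^m\psi_1+\psi_2=\delta_0$.

Test this identity against $F\circ\sigma_w$ and use $|\sigma_wa|=|\sigma_aw|$. We obtain
$$F(w)=\int_{D(0,1)}\big[\Delta^mF(a)\,\psi_1(\sigma_aw)+F(a)\,\psi_2(\sigma_aw)\big]\,d\tau(a).\tag{3.4}$$

Fix $i\in\{1,2\}$ and $a\in D(0,1)$. Take $G$ from Lemma 7 for the function $\psi_i$ and the point $\sigma_ab$, and put $G_a=G\circ\sigma_a$. By invariance and (1.3),
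$$\int_{D(w,r)}G_a\,d\tau=\psi_i(\sigma_aw),\qquad|G_a(z)|\le C|\sigma_az|^{1-2n}\omega_b(z).$$
The function $z\mapsto|\nu|(D(z,r))$ is locally bounded. By (1.4) and Tonelli's theorem,
$$\int|\nu|(D(z,r))\,\omega_b(z)\,d\tau(z)\asymp\int\omega_b\,d|\nu|<\infty.\tag{3.5}$$
So Fubini's theorem applies, and
$$\Big|\int\psi_i(\sigma_aw)\,d\nu(w)\Big|=\Big|\int G_a(z)\,\nu(D(z,r))\,d\tau(z)\Big|\le C\int\frac{|\nu(D(z,r))|\,\omega_b(z)}{|\sigma_az|^{2n-1}}\,d\tau(z).$$
Integrate (3.4) against $\nu$ and insert this bound. Since $\sup_z\int_{D(0,1)}|\sigma_az|^{1-2n}d\tau(a)<\infty$, we obtain (3.3). ∎

The size of $|\nu|$ was used only to justify Fubini's theorem. It does not enter the constant.

## 4. Proofs of Theorem 1 and Corollary 2

Fix a radial $\chi\in C_c^\infty(D(0,1))$ with $\chi\ge0$ and $\int\chi\,d\tau=1$. Then $\int\chi(\sigma_az)\,d\tau(a)=1$ for every $z$.

### The domination inequality (1.2)

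We use Proposition 8 with an integer exponent $M\ge N+n/2+1+\gamma$ in the definition of $\omega_b$. Fix $a\in\mathbb B$, take $b=a$, and let $\nu$ be the image of $\rho^\gamma\mu$ under $\sigma_a$.

Both $\rho(a)$ and $\rho(z)$ are at most $2|1-\langle z,a\rangle|$. So (1.3), the choice of $M$ and the hypothesis $\gamma+n/2\ge\alpha$ give
$$\rho(z)^\gamma\omega_a(\sigma_az)=\frac{\rho(a)^{M+n/2}\rho(z)^{\gamma+n/2}}{|1-\langle z,a\rangle|^{M+n}}\le C\frac{\rho(a)^{n+1+\gamma+N}\rho(z)^\alpha}{|1-\langle z,a\rangle|^{n+1+\alpha+N}}.$$
In particular $\int\omega_a\,d|\nu|<\infty$. Also $|\nu(D(\sigma_az,r))|\asymp\rho(z)^{n+1+\gamma}|\hat\mu(z)|$. Hence the integral on the right of (3.3) is at most $C\rho(a)^{n+1+\gamma}\mathcal B(a)$.

Take $F=\chi\cdot(f\bar g\rho^{\alpha-\gamma})\circ\sigma_a$. On $D(0,1)$, the function
$$\rho(\sigma_aw)/\rho(a)=\rho(w)|1-\langle w,a\rangle|^{-2}$$
is bounded below and has bounded derivatives, uniformly in $a$. Apply Cauchy's estimates to $f\circ\sigma_a$ and $g\circ\sigma_a$. Then (3.3) becomes
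$$\Big|\int\chi(\sigma_az)f\bar g\rho^\alpha d\mu(z)\Big|\le C\rho(a)^{n+1+\alpha}\mathcal B(a)\,\|f\|_{L^p(D(a,2),\tau)}\|g\|_{L^{p'}(D(a,2),\tau)}.\tag{4.1}$$
By (1.4), the values of $\rho^{n+1+\alpha}\mathcal B$ at two points at distance at most $2$ are comparable. Integrate (4.1) against $d\tau(a)$, and apply Hölder's inequality and Fubini's theorem. This proves (1.2).

### Parts (a) and (b)

By (1.4) and Fubini's theorem, $\mathcal B\asymp B_N\mu^\#$. By (1.5), $B_N1\le C$. Hence $\sup\mathcal B\le C\sup\mu^\#$, and (a) follows.

For (b), assume $\limsup\mu^\#<\infty$. Since $\mu^\#$ is locally bounded, it is then bounded. The operator $B_N$ maps bounded compactly supported functions to functions vanishing at the boundary, so $\limsup\mathcal B\le C\limsup\mu^\#$.

For $t<1$ put $\theta_t(z)=\int_{|a|\le t}\chi(\sigma_az)\,d\tau(a)$. The measure $\theta_t\mu$ has compact support, so $T_{\theta_t\mu}$ is compact by Montel's theorem. Integrating (4.1) over $|a|>t$ gives
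$$\|T_\mu-T_{\theta_t\mu}\|\le C\sup_{|a|>t}\mathcal B(a).$$
Let $t\to1$.

### Part (c)

Choose $N>n/\min(1,q)$, and write $B_Nu(a)=\int k(a,z)u(z)\,d\tau(z)$. By (1.5),
$$\sup_a\int k(a,z)\,d\tau(z)<\infty,\qquad\sup_z\int k(a,z)^{\min(1,q)}d\tau(a)<\infty.\tag{4.2}$$
We claim that $\|\mathcal B\|_{L^q(\tau)}\le C\|\mu^\#\|_{L^q(\tau)}$. For $q\ge1$ this follows from Schur's test.

For $q<1$, cover $\mathbb B$ by balls $D(a_i,1/2)$ with bounded overlap, and put $m_i=\int_{D(a_i,1/2)}|\hat\mu|\,d\tau$. Then $m_i\le C\mu^\#$ on $D(a_i,1/2)$, so $\sum m_i^q\le C\|\mu^\#\|_{L^q(\tau)}^q$. By (1.4), $\mathcal B(a)^q\le C\sum_ik(a,a_i)^qm_i^q$. The claim now follows from (4.2).

Assume $\mu^\#\in L^q(\tau)$. Since $\mathcal B$ is comparable to a constant on each ball of fixed radius, it is bounded and comparable to its own averages. So (1.1) gives $\|T_{\mathcal B}\|_{S_q}\le C\|\mu^\#\|_{L^q(\tau)}$.

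For $p=2$, (1.2) reads
$$|\langle T_\mu f,g\rangle|\le C\|T_{\mathcal B}^{1/2}f\|\,\|T_{\mathcal B}^{1/2}g\|.$$
Thus $T_\mu=T_{\mathcal B}^{1/2}XT_{\mathcal B}^{1/2}$ with $\|X\|\le C$. Hölder's inequality for Schatten classes gives $\|T_\mu\|_{S_q}\le C\|T_{\mathcal B}\|_{S_q}$. This proves Theorem 1. ∎

### Proof of Corollary 2

The size condition says that $\rho^\alpha|\mu|$ is a Carleson measure for $A^2_\alpha$, and it makes $\hat\mu$ bounded. Sufficiency is Theorem 1(b).

For necessity we adapt [CHZ, Lemma 2.3]. Let $T_\mu$ be compact and let $a_j\to\zeta\in S$. It suffices to prove the asserted limits along a subsequence. Put
$$k_j(z)=\frac{\rho(a_j)^{(n+1+\alpha)/2}}{(1-\langle z,a_j\rangle)^{n+1+\alpha}},\qquad V_jf=k_j\cdot f\circ\sigma_{a_j}.$$
The $V_j$ are unitary on $A^2_\alpha$, and $V_jf\to0$ weakly for every polynomial $f$.

Let $\nu_j$ be the image of $|k_j|^2\rho^\alpha\mu$ under $\sigma_{a_j}$. These measures have bounded total variation. For holomorphic polynomials $f,g$,
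$$\int f\bar g\,d\nu_j=\langle T_\mu V_jf,V_jg\rangle\to0.$$
By Stone–Weierstrass, $\nu_j\to0$ weak-$*$ on $\overline{\mathbb B}$. Pass to a subsequence with $|\nu_j|\to\nu^*$ weak-$*$.

A change of variables gives
$$\hat\mu(\sigma_{a_j}w)=\frac{\int_{D(w,r)}h_j\,d\nu_j}{\int_{D(w,r)}h_j\,dv_\alpha},\qquad h_j(z)=\frac{\rho(z)^{\gamma-\alpha}}{|1-\langle z,a_j\rangle|^{2(n+1+\gamma)}}.$$
The $h_j$ converge locally uniformly to a positive function. So $\hat\mu(\sigma_{a_j}w)\to0$ whenever $\nu^*(\partial D(w,r))=0$. By Fubini's theorem this holds for almost every $w$. Bounded convergence gives $\mu^\#(a_j)\to0$.

Under the $L^q$ hypothesis, the densities of $\nu_j$ are bounded in $L^q_{\rm loc}(\mathbb B)$. Then $\nu^*$ is absolutely continuous on $\mathbb B$, and we may take $w=0$. ∎

## 5. Proof of Theorem 3

Write $P=P(\cdot,e_1)$. The automorphisms fixing $e_1$ act transitively on $\mathbb B$ and multiply $P$ by constants. Hence
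$$\int_{D(w,R)}P^{n+1}d\tau=c_RP(w)^{n+1},\tag{5.1}$$
where $c_R$ depends only on $n$ and $R$.

We need the standard boundary scaling, in a form also used in [MZ, Section 3]. We derive it from Hörmander's theorem [H, Theorem 3.5.1]: the function $K_\Omega(z,z)\operatorname{dist}(z,\partial\Omega)^{n+1}$ has a finite positive limit at each boundary point.

**Lemma 9.** *Let $z_j\in\Omega$ converge to a boundary point. There are injective holomorphic maps $\Psi_j:\mathbb B\to\mathbb C^n$ with $\Psi_j(0)=z_j$ and the following properties.*

1. *Each compact subset of $\mathbb B$ is eventually mapped into $\Omega$, and its images tend to $\partial\Omega$.*
2. *$\Psi_j^*dv=J_jP^{n+1}d\tau$, with constants $J_j\asymp1/K_\Omega(z_j,z_j)$.*
3. *$K_\Omega(\Psi_jw,z_j)/K_\Omega(z_j,z_j)\to(1-w_1)^{n+1}$ locally uniformly.*
4. *$d(\Psi_jw,\Psi_j\tilde w)\to\beta(w,\tilde w)$ locally uniformly. For $R>\epsilon>0$, $w$ in a compact set and $j$ large,*
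$$\Psi_j(D(w,R-\epsilon))\subset D_\Omega(\Psi_jw,R)\subset\Psi_j(D(w,R+\epsilon)).$$

*Proof.* Let $\rho_\Omega$ be a $C^2$ defining function, positive in $\Omega$, with $-\rho_\Omega$ strictly plurisubharmonic near $\partial\Omega$. Put $t_j=\rho_\Omega(z_j)$. Uniformly for large $j$,
$$\rho_\Omega(z_j+u)=t_j+\operatorname{Re}\big(l_j(u)+q_j(u)\big)-H_j(u)+o(|u|^2).$$
Here $l_j$ is complex linear with $\|l_j\|\asymp1$, $q_j$ is a holomorphic quadratic form, and $H_j$ is a uniformly positive Hermitian form.

Choose linear maps $M_j$, uniformly bounded together with their inverses, such that $l_j(M_ju)=u_1$ and $H_j(M_j(0,u'))=|u'|^2$. Define
$$\Theta_j(W)=z_j+M_j\Big(t_j\big[W_1-1-q_j(M_j(0,W'))\big],\ \sqrt{t_j}\,W'\Big),\qquad\Psi_j=\Theta_j\circ\mathcal C .$$
Then $\rho_\Omega(\Theta_jW)/t_j\to\operatorname{Re}W_1-|W'|^2$ locally uniformly, that is, $\rho_\Omega\circ\Psi_j/t_j\to P$. This gives (1).

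The real Jacobian of $\Theta_j$ is a constant comparable to $t_j^{n+1}$, and that of $\mathcal C$ is $4|1-w_1|^{-2n-2}$. With Hörmander's theorem this gives (2).

By the same theorem, the kernels $K_\Omega(\Psi_jw,\Psi_j\tilde w)/K_\Omega(z_j,z_j)$ converge locally uniformly on the diagonal to $P^{-n-1}$. They are holomorphic in $w$, antiholomorphic in $\tilde w$, and locally bounded by Cauchy–Schwarz. Such functions are determined by their diagonal values. So by Montel's theorem they converge, with all derivatives, to the polarization of $P^{-n-1}$. This gives (3), and shows that the pulled-back metrics converge locally uniformly to the metric of $\mathbb B$.

A curve from $\Psi_jw$ that leaves $\Psi_j(D(w,R'))$ therefore has length at least $(1-o(1))R'$ up to its first exit. This yields (4). ∎

Define $d\tau_\Omega(z)=c_1\,dv(z)/v(D_\Omega(z,1))$. By Lemma 9 and (5.1),
$$J_j^{-1}v(D_\Omega(\Psi_jw,R))\to c_RP(w)^{n+1}\tag{5.2}$$
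locally uniformly. Thus the density of $\Psi_j^*\tau_\Omega$ converges locally uniformly to that of $\tau$.

Write $\chi=\chi_0(\beta(0,\cdot))$, with $\chi$ as in Section 4. Lemma 9 applies to a subsequence of every sequence tending to $\partial\Omega$. So, as $w\to\partial\Omega$,
$$\int\chi_0(d(z,w))\,d\tau_\Omega(z)\to1,\qquad\tau_\Omega(D_\Omega(w,3))\to\tau(D(0,3)).\tag{5.3}$$
Parts (1) and (4) also show that $d$-bounded sets are relatively compact in $\Omega$.

Test the Carleson embedding on $K_\Omega(\cdot,z_j)$. By (2)–(4), $|\mu|(D_\Omega(z_j,1))=O(J_j)$. Therefore
$$M_0:=\limsup_{z\to\partial\Omega}\frac{|\mu|(D_\Omega(z,1))}{v(D_\Omega(z,1))}<\infty .$$
Let $L$ be the upper limit in Theorem 3. We may assume it is finite.

**Claim.** *There is $C_0=C_0(n,r)$ such that for every $\epsilon>0$, all $z$ sufficiently near $\partial\Omega$, and all $f,g\in A^2(\Omega)$,*
$$\Big|\int\chi_0(d(z,\cdot))f\bar g\,d\mu\Big|\le(C_0L+\epsilon)\,\|f\|_{L^2(D_\Omega(z,3),v)}\|g\|_{L^2(D_\Omega(z,3),v)}.\tag{5.4}$$

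*Proof.* Let $z_j$ converge to a boundary point, and let $f_j,g_j$ have norm one on $D_\Omega(z_j,3)$. It suffices to show that the left side of (5.4) has a subsequential limit at most $C_0L$.

Put $\nu_j(Y)=J_j^{-1}\mu(\Psi_jY)$. By (5.2) and Lemma 9(4),
$$\limsup_j|\nu_j|(D(w,1/2))\le M_0c_1P(w)^{n+1}\qquad(w\in\mathbb B).$$
Along a subsequence, $\nu_j\to\nu$ and $|\nu_j|\to\nu^*$ against $C_c(\mathbb B)$. Here $|\nu|\le\nu^*$ and $\nu^*(D(w,1/2))\le M_0c_1P(w)^{n+1}$.

For almost every $w$ we have $\nu^*(\partial D(w,r))=0$. For these $w$, Lemma 9(4) and (5.2) give
$$|\nu(D(w,r))|=\lim_jJ_j^{-1}|\mu(D_\Omega(\Psi_jw,r))|\le Lc_rP(w)^{n+1}.$$

Take $b=e_1$ and $N=2n+2$ in Proposition 8. Then $\omega_{e_1}P^{n+1}d\tau=\rho^{n/2}dv$ is a finite measure. The comparison in (3.5), with radius $1/2$, gives $\int\omega_{e_1}d|\nu|<\infty$. Hence
$$\Big|\int F\,d\nu\Big|\le C(n,r)\,L\,\|F\|_{C^{2m}}\qquad(F\in C_c^\infty(D(0,1))).\tag{5.5}$$

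For large $j$, the functions $J_j^{1/2}f_j\circ\Psi_j$ and $J_j^{1/2}g_j\circ\Psi_j$ have norm at most one in $L^2(D(0,2),P^{n+1}\tau)$. Along a further subsequence they converge locally uniformly on $D(0,2)$ to holomorphic functions $f_\infty,g_\infty$. Cauchy's estimates give $\|\chi f_\infty\bar g_\infty\|_{C^{2m}}\le C(n,r)$.

The integrals in (5.4) converge to $\int\chi f_\infty\bar g_\infty\,d\nu$. So (5.5) proves the claim. ∎

Fix $\epsilon>0$. Choose a compact $Y\subset\Omega$ such that (5.4) holds for $z\notin Y$. By (5.3) we may enlarge $Y$ so that $\tau_\Omega(D_\Omega(w,3)\setminus Y)\le2\tau(D(0,3))$ for all $w\in\Omega$. Put
$$\theta(w)=\int_{\Omega\setminus Y}\chi_0(d(z,w))\,d\tau_\Omega(z).$$
Integrating (5.4) over $\Omega\setminus Y$ against $\tau_\Omega$ and using Cauchy–Schwarz gives
$$\|T_{\theta\mu}\|\le2\tau(D(0,3))(C_0L+\epsilon).$$
The function $1-\theta$ is bounded, and tends to zero at $\partial\Omega$ by (5.3). Since $|\mu|$ is Carleson, $T_{(1-\theta)\mu}$ is a norm limit of Toeplitz operators with compactly supported measures, and so is compact. Letting $\epsilon\to0$ proves Theorem 3. ∎

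## 6. Proof of Proposition 4

**(i)** Let $U$ and $\Phi$ be the radial solutions of Section 2 for the Neumann eigenvalue $E=E_1=n^2+\lambda^2$. Put
$$\varphi=U\rho^{-n-1-\gamma},\qquad b=\gamma+1+n/2.$$
Then $|\varphi|\le C\rho^{-b}$ and $b<\alpha+1$, so $\varphi\in L^1(v_\alpha)$.

Since $u_1'(r)=0$, uniqueness for the radial equation gives $u_1(r)\ne0$. Test $(\Delta+E_1)U=0$ against $\vartheta_1\circ\sigma_w$ and use (3.1). This gives $\int_{D(w,r)}U\,d\tau=0$ for every $w$, that is, $\hat\varphi\equiv0$. Since $\varphi\not\equiv0$, Stone–Weierstrass shows that $T_\varphi\ne0$.

Now assume $b>0$. The solutions $\Phi,\bar\Phi$ are independent, so $U=\operatorname{Re}(c\Phi)$ with $c\ne0$. Thus
$$\varphi=\operatorname{Re}\big(c\rho^{-b+i\lambda/2}\big)+O(\rho^{1-b}).$$
For $\operatorname{Re}t>-1-\alpha$, as $k\to\infty$,
$$\frac{\int\rho^t|z_1|^{2k}dv_\alpha}{\int|z_1|^{2k}dv_\alpha}=\frac{\Gamma(\alpha+1+t)\,\Gamma(k+n+\alpha+1)}{\Gamma(\alpha+1)\,\Gamma(k+n+\alpha+1+t)}\sim\frac{\Gamma(\alpha+1+t)}{\Gamma(\alpha+1)}k^{-t}.$$
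Therefore
$$\frac{\langle T_\varphi z_1^k,z_1^k\rangle}{\|z_1^k\|^2}=k^b\big(\operatorname{Re}(c'k^{-i\lambda/2})+o(1)\big)$$
with $c'\ne0$. This sequence is unbounded.

**(ii)** The boxes of [CHZ] are $S(\theta,h)=\{te^{i\theta'}:1-h<t<1,\ |\theta'-\theta|<h\}$. They satisfy $v(S(\theta,h))\ge h^2/\pi$.

Since $1/|\sin x|$ is not integrable at $\pi$, there are $A_j\in C_c^\infty((\pi,4))$ with
$$0\le A_j(x)\le\frac1{j|\sin x|},\qquad\int A_j\ge j .$$
Choose integers $k_1\ge8$ and $k_{j+1}\ge2k_j$, and put
$$\varphi=\sum_j\varphi_j,\qquad\varphi_j(te^{i\theta})=t^{-1}A_j'(k_j(1-t))\,e^{ik_j\theta}.$$
The supports lie in disjoint annuli tending to the circle. Taking $k_j$ large, we arrange $\|\varphi_j\|_{L^j}\le2^{-j}$. Then $\varphi$ is smooth and lies in every $L^q$, $q<\infty$.

Direct integration gives
$$\int_{S(\theta,h)}\varphi_j\,dv=\frac2{\pi k_j^2}A_j(k_jh)\sin(k_jh)\,e^{ik_j\theta}.$$
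This vanishes unless $\pi<k_jh<4$, which for given $h$ holds for at most one $j$. In that case the box average of $\varphi$ has modulus at most $1/j$. So the box averages tend to zero uniformly as $h\to0$.

On the other hand, for $k=k_j$, angular orthogonality and integration by parts give
$$\langle T_\varphi z^k,z^{2k}\rangle=\frac6k\int A_j(x)\Big(1-\frac xk\Big)^{3k-1}dx\ge\frac{cj}k,$$
with an absolute constant $c>0$. Since $\|z^k\|\,\|z^{2k}\|\le1/k$, the operator $T_\varphi$ is unbounded. ∎
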